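\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\blo}{b_{\mathrm{L}}}
\newcommand{\bup}{b_{\mathrm{U}}}

\begin{document}

\title{Semiconstrained Systems, One Run at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary word obeys the $(0,k,p)$-RLL semiconstraint if at most a
fraction $p$ of its windows of length $k+1$ are all ones. Elishco,
Meyerovitch, and Schwartz determined, up to a constant factor, how fast
the capacity of this system approaches $1$ as $k$ grows. Their proof
combines the method of Janson's inequality with a large-deviation
principle.

We give a short proof based on one geometric series and the law of
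large numbers. It also removes the constant factor, yielding the exact
leading term with an explicit error bound for every $k$ and $p$. Their
two closed-form bounds for fixed $k$ follow from the same lemmas. In an
independent section we give a short combinatorial proof of their limit
theorem for weak semiconstrained systems.
\end{abstract}

\section{Introduction}

Storage and communication channels often fail on particular patterns in
the data. The classical remedy is to ban these patterns, at a cost in
rate that can be computed by the methods of Shannon~\cite{Sha48}. A
cheaper remedy is to ration them. Elishco, Meyerovitch, and
Schwartz~\cite{EMS16} call the set of words in which each offending
pattern has at most a prescribed frequency a \emph{semiconstrained
system} (SCS).

Their central example is the $(0,k,p)$-RLL SCS, in which the pattern
$1^{k+1}$ has frequency at most $p$. Its capacity $C_{k,p}$ is the value
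of an optimization problem~\cite{MR92}, but the size of that problem is
exponential in $k$. For $p=0$ it is known that
$1-C_{k,0}\sim 2^{-(k+2)}\log_2 e$ (see~\cite{SV11}). The main result
of~\cite{EMS16} extends this to positive $p$. If $p\leq 2^{-(k+1)}$ and
$2^{k+1}p\to c$ as $k\to\infty$, then
\begin{equation}\label{eq:ems}
\frac{\blo(c)}{2^{k+2}}(1+o(1))\leq 1-C_{k,p}\leq
\frac{\bup(c)}{2^{k+1}}(1+o(1)).
\end{equation}
Here, with $H$ the binary entropy function and $\blo(0)=\log_2 e$,
\begin{align*}
\blo(c)&=\frac{3-\sqrt{1+8c}}{2}\log_2 e
-2c\log_2\frac{1+4c+\sqrt{1+8c}}{8c},\\
\bup(c)&=(1+c)\left(1-H\left(\frac{1}{1+c}\right)\right).
\end{align*}
The two sides of \eqref{eq:ems} differ by a factor of up to about $1.5$.
The left inequality is proved in~\cite{EMS16} by passing to cyclic words,
reopening the proof of Janson's inequality~\cite{Jan90}, computing the
conditional law of the number of overlapping occurrences, and
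integrating a differential inequality. The right one rests on the
large-deviation principle for the empirical distribution of
$(k+1)$-tuples.

The main contribution of this paper is a proof of \eqref{eq:ems} that
needs none of these steps. We cut a word after each of its zeros. Every
occurrence of $1^{k+1}$ then lies inside a single piece, so there are no
overlaps to control. Drawing the pieces independently, from one explicit
family of distributions, gives both bounds. The argument shows more than
\eqref{eq:ems}, namely that
\[
1-C_{k,p}=\frac{\blo(2^{k+1}p)}{2^{k+2}}+O(k4^{-k})
\]
uniformly in $p$. Thus the left side of \eqref{eq:ems} is the true
asymptotic value. We have not found this fact in the literature. We also
recover the two closed-form bounds that \cite{EMS16} gives for fixed $k$.

As a supplement, we treat the other general results of~\cite{EMS16}: the
existence of the limit in the capacity of a weak SCS, and a
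capacity-achieving encoder. One counting argument gives both.

The tools we use are old. Computing a capacity from a generating function
of symbol lengths goes back to Shannon~\cite{Sha48}, and the description
of RLL capacity by independent run lengths is due to Zehavi and
Wolf~\cite{ZW88}. The closest earlier use of this approach that we know
is by Janssen and Immink~\cite{JI00}, who maximize the entropy per symbol
when runs violate a $(d,k)$ constraint with a prescribed probability.
Kova\v{c}evi\'c and Vukobratovi\'c~\cite{KV21} take the same approach to
constraints on the weight and on the number of runs. Regeneration is
also a standard device for run statistics in coin tossing~\cite{HK14}.
Our part is to apply it to \eqref{eq:ems}, with distributions chosen so
that the two estimates meet. The supplement uses the last-exit
construction of Eulerian circuits~\cite{AB51}, which has been applied to
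constrained coding by Tal, Etzion, and Roth~\cite{TER09}. Codes for weak
constraints based on Eulerian circuits appear in~\cite{MJKL26}.

Section~\ref{sec:pre} fixes notation and sums the geometric series.
Section~\ref{sec:bounds} proves the main theorem and deduces the bounds
of~\cite{EMS16}. Section~\ref{sec:weak}, which is independent of these,
deals with weak systems. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:pre}

Fix $k\geq 1$. For a binary word $\omega$, let $N(\omega)$ be the number
of occurrences of $1^{k+1}$ in $\omega$, overlaps included. For $n>k$ put
\[
\cB_n=\{\omega\in\{0,1\}^n : N(\omega)\leq p(n-k)\},\qquad
C_{k,p}=\limsup_{n\to\infty}\frac1n\log_2|\cB_n|.
\]
Throughout, $0\leq p\leq 2^{-(k+1)}$, and we write
\[
\eps=2^{-(k+1)},\qquad \Delta=(1-C_{k,p})\ln 2,\qquad
u=u(s)=\frac{1-s}{2-s}\quad (0\leq s\leq 1).
\]
Note that $\eps\leq\frac14$ and $0\leq u\leq\frac12$. We use the
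conventions $0^0=1$, $\ln 0=-\infty$, and $0\ln 0=0$.

A \emph{block} is a word $1^j0$ with $j\geq0$. It has length $j+1$ and
contains $(j-k)^+=\max\{j-k,0\}$ occurrences of $1^{k+1}$. A word that
ends in $0$ splits uniquely into blocks, and $N$ is additive over them.
Given a distribution $q=(q_j)_{j\geq0}$, the \emph{block source} of $q$
emits independent blocks, choosing $1^j0$ with probability $q_j$.

For $0<y<1$ and $0\leq s\leq1$, give the block $1^j0$ the weight
$y^{j+1}s^{(j-k)^+}$. The total weight is
\begin{equation}\label{eq:F}
F(y,s)=\frac{y}{1-y}-y^{k+1}\sum_{i\geq1}y^i(1-s^i)
=\frac{1}{1-y}\left(y-y^{k+2}\,\frac{1-s}{1-sy}\right).
\end{equation}
Both bounds will come from the distributions
\begin{equation}\label{eq:q}
q_j=\frac{y^{j+1}s^{(j-k)^+}}{F(y,s)}.
\end{equation}
The case $y=\frac12$, $s=1$ is fair coin tossing. Lowering $s$
discourages long runs.

\section{The Capacity of the $(0,k,p)$-RLL SCS}\label{sec:bounds}

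Our goal is the following theorem.

\begin{theorem}\label{th:main}
For all $k\geq1$ and $c\in[0,1]$, with $p=c\,2^{-(k+1)}$,
\[
\frac{\blo(c)}{2^{k+2}}\leq 1-C_{k,p}\leq
\frac{\blo(c)}{2^{k+2}}+\frac{(k+3)\log_2 e}{2^{2k+3}}.
\]
\end{theorem}

We show that $\Delta$ is at least $\eps u(s)+p\ln s$ for every $s$, and
that it is hardly larger for some $s$.

\subsection{An Upper Bound on the Capacity}

If every word of $\cB_n$ is reasonably likely under some source, then
$\cB_n$ cannot be large.

\begin{lemma}\label{lem:up}
For every $s\in[0,1]$,
\[
\Delta\geq\frac{\eps u}{1-2\eps u}+p\ln s .
\]
\end{lemma}

\begin{IEEEproof}
Let $\theta=\eps u/(1-2\eps u)$ and $y=e^{\theta}/2$. Since
$0\leq\theta\leq\frac16$, we have $\frac12\leq y<1$. Using
$\theta=\eps u(1+2\theta)\leq\eps ue^{2\theta}$ and $k\geq1$,
\[
2y-1\leq\theta e^{\theta}\leq\eps u\,e^{(k+2)\theta}
=y^{k+2}\,\frac{1-s}{1-s/2}\leq y^{k+2}\,\frac{1-s}{1-sy}.
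\]
By \eqref{eq:F}, this says that $F(y,s)\leq1$.

Now run the block source of \eqref{eq:q}. For $\omega\in\cB_n$, its
output begins with $\omega0$ with probability at least
$y^{n+1}s^{N(\omega)}\geq y^{n+1}s^{pn}$. These events are disjoint, so
$|\cB_n|\,y^{n+1}s^{pn}\leq1$. Taking logarithms and letting
$n\to\infty$ gives $\Delta\geq\theta+p\ln s$.
\end{IEEEproof}

\subsection{A Lower Bound on the Capacity}

Conversely, a source that meets the constraint on average produces many
admissible words.

\begin{lemma}\label{lem:source}
Let $J$ have distribution $q$, with finite mean and entropy. Put
$\ell=E[J+1]$ and $\mu=E[(J-k)^+]$. If $\mu\leq p\ell$, then
\[
\Delta\leq\frac1\ell\,E\left[\ln\left(2^{J+1}q_J\right)\right].
\]
\end{lemma}

\begin{IEEEproof}
Let $h=-E[\ln q_J]$, fix $\delta>0$, and draw $r$ blocks. By the law of
large numbers, for large $r$ the following hold together with
probability at least $\frac12$: the resulting word has length at most
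$(1+\delta)r\ell$, it has $N\leq(1+\delta)r\mu$ (surely so if $\mu=0$),
and its probability is at most $e^{-r(h-\delta)}$. Hence there are at
least $\frac12e^{r(h-\delta)}$ such words.

Pad them with zeros to length $n=\lceil(1+\delta)r\ell\rceil+k$. They
remain distinct, since their first $r$ blocks are unchanged. They lie in
$\cB_n$, since $N\leq(1+\delta)rp\ell\leq p(n-k)$. Letting $r\to\infty$
and then $\delta\to0$ gives $C_{k,p}\ln2\geq h/\ell$, which is the claim.
\end{IEEEproof}

\begin{lemma}\label{lem:low}
Let $\eta=(k+3)2^{-(k+2)}$. There is an $s\in[0,1]$ with
\[
\Delta\leq\eps(u+\eta)+p\ln s .
\]
\end{lemma}

\begin{IEEEproof}
Take \eqref{eq:q} with $y=\frac12$. By \eqref{eq:F}, its normalizing
constant is $Z=F(\frac12,s)=1-2\eps u$. The ratio $\mu/\ell$ is
continuous in $s$. It is $0$ at $s=0$, and it is $\eps$ at $s=1$, where
$\mu=2\eps$ and $\ell=2$. We may therefore choose $s$ with $\mu=p\ell$.
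Since $2^{j+1}q_j=s^{(j-k)^+}/Z$, Lemma~\ref{lem:source} gives
\[
\Delta\leq\frac{-\ln Z}{\ell}+p\ln s\leq\frac{1-Z}{Z\ell}+p\ln s .
\]
Keeping only the blocks with $j\leq k$,
\[
Z\ell\geq\sum_{j=0}^{k}(j+1)2^{-(j+1)}=2(1-\eta).
\]
Thus $(1-Z)/(Z\ell)\leq\eps u/(1-\eta)\leq\eps(u+\eta)$, where the last
step uses $u\leq\frac12\leq1-\eta$.
\end{IEEEproof}

\subsection{The Rate of Convergence}

It remains to maximize over $s$. The same maximization appears
in~\cite{EMS16}, in the variable $t=-\ln s$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Let $\Phi(c)=\max_{0\leq s\leq1}\,(u(s)+c\ln s)$. Lemmas~\ref{lem:up}
and~\ref{lem:low} give
\[
\eps\,\Phi(c)\leq\Delta\leq\eps\,\Phi(c)+\eps\eta .
\]
The derivative of $u(s)+c\ln s$ has the sign of $c-s/(2-s)^2$, and
$s/(2-s)^2$ increases from $0$ to $1$. With $R=\sqrt{1+8c}$, the maximum
is therefore attained at
\[
s=\frac{2(R-1)}{R+1}=\frac{8c}{1+4c+R},\qquad\text{where}\quad
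u=\frac{3-R}{4}.
\]
Hence $2\Phi(c)\log_2e=\blo(c)$, and the theorem follows.
\end{IEEEproof}

\begin{corollary}\label{cor:asym}
If $2^{k+1}p\to c$ as $k\to\infty$, then
$2^{k+2}(1-C_{k,p})\to\blo(c)$. Moreover, $0<\blo(c)\leq2\bup(c)$ for
$c<1$, so that \eqref{eq:ems} holds.
\end{corollary}

\begin{IEEEproof}
The limit follows from Theorem~\ref{th:main}, as $\blo$ is continuous on
$[0,1]$. For $c<1$, the function $u(s)+c\ln s$ vanishes at $s=1$ and has
negative derivative there, so $\Phi(c)>0$. Finally,
$u\leq-\ln(1-u)=\ln(2-s)$, and so
\[
\Phi(c)\leq\max_{0\leq s\leq1}\,(\ln(2-s)+c\ln s)
=\ln\frac{2}{1+c}+c\ln\frac{2c}{1+c}=\bup(c)\ln2 ,
\]
the maximum being attained at $s=2c/(1+c)$.
\end{IEEEproof}

At $c=1$ both constants vanish. The left inequality of \eqref{eq:ems} is
then trivial. The right one has to be read as $1-C_{k,p}=o(2^{-k})$,
which the corollary provides. Taken literally it would assert
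$C_{k,p}=1$. That is true for $p=2^{-(k+1)}$, by \eqref{eq:finlow} below,
but false for every smaller $p$, by Theorem~\ref{th:main}.

\subsection{Closed-Form Bounds for Fixed $k$}

The two non-asymptotic bounds of~\cite{EMS16} were not needed above, but
they follow from the same lemmas.

\begin{corollary}\label{cor:finite}
For all $k\geq1$ and $0\leq p\leq2^{-(k+1)}$,
\begin{align}
C_{k,p}&\leq1-\frac{1}{3-2^{1-k}}
\left(\frac{\log_2e}{2^{k+1}}+p(k+1)-p\log_2\frac ep\right),
\label{eq:finup}\\
C_{k,p}&\geq1-\frac{1-p}{2^{k+1}-1}\log_2\frac{2-2p}{1+2p(2^k-1)}
-p\log_2\frac{2p(2^{k+1}-1)}{1+2p(2^k-1)}.
\label{eq:finlow}
\end{align}
\end{corollary}

\begin{IEEEproof}
Put $c=p/\eps$, $\beta=1-2\eps$, $\gamma=1+2\beta=3-2^{1-k}$, and
$x=1-s$. Then
\[
\frac{u}{1-2\eps u}=\frac{x}{1+\beta x}\geq\frac{1-(1-x)^{\gamma}}{\gamma},
\]
because both sides vanish at $x=0$ and their derivatives satisfy
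$(1+\beta x)^{-2}\geq e^{-2\beta x}\geq(1-x)^{2\beta}$.
Lemma~\ref{lem:up} with $s=c^{1/\gamma}$ now gives
$\Delta\geq\eps(1-c+c\ln c)/\gamma$, which is \eqref{eq:finup}.

For \eqref{eq:finlow} we write the Markov measure of~\cite{EMS16} as a
block source. Put $\rho=(1-p)/(2^{k+1}-1)$ and $\alpha=p/(p+\rho)$. Let
$q_j=2^{-(j+1)}$ for $j<k$, and $q_j=2^{-k}(1-\alpha)\alpha^{j-k}$ for
$j\geq k$. Then
\[
\mu=2^{-k}p/\rho,\qquad
\ell=\sum_{j=0}^k2^{-j}+\mu=2^{-k}/\rho ,
\]
so $\mu=p\ell$. The quantity $2^{j+1}q_j$ equals $1$ for $j<k$ and
$2(1-\alpha)(2\alpha)^{j-k}$ for $j\geq k$. Lemma~\ref{lem:source} gives
$\Delta\leq\rho\ln(2(1-\alpha))+p\ln(2\alpha)$, which is
\eqref{eq:finlow}.
\end{IEEEproof}

\section{Weak Semiconstrained Systems}\label{sec:weak}

We now allow several patterns and a vanishing tolerance. Let $\Sigma$ be
a finite alphabet with $|\Sigma|\geq2$, let $\cF$ be a finite set of
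nonempty words of maximal length $m$, and let $P:\cF\to[0,1]$. Given a
function $\xi$, let $\overline{\cB}_n$ consist of the words in $\Sigma^n$
in which each $\phi\in\cF$ occurs at most
$(n-|\phi|+1)(P(\phi)+\xi(n))$ times.

The De Bruijn graph has vertex set $\Sigma^{m-1}$. Each word
$va\in\Sigma^m$, with $a\in\Sigma$, is an edge labeled $a$ from $v$ to
the suffix of $va$ of length $m-1$. A \emph{circulation} is a nonnegative
weighting of the edges that is balanced at every vertex. For any
nonnegative weighting $w$, write $w(\phi)$ for the total weight of the
edges that begin with $\phi$. Define
\[
h(w)=\sum_{v,a}w(va)\log_2\frac{w(v)}{w(va)},\qquad
M(w)=\prod_v\frac{w(v)!}{\prod_aw(va)!},
\]
the latter for integer $w$. The function $h$ is continuous and
homogeneous of degree one. By Stirling's formula,
$\log_2M(w)=h(w)+O(\log n)$ when the total weight is $O(n)$. Let $\Gamma$
be the compact set of circulations $\nu$ of total weight $1$ with
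$\nu(\phi)\leq P(\phi)$ for all $\phi\in\cF$.

The following is the limit theorem of~\cite{EMS16}, where it is stated in
terms of the rate function $\log_2|\Sigma|-h$.

\begin{theorem}\label{th:weak}
If $\Gamma\neq\emptyset$, $\xi(n)\to0$, and
$\xi(n)\geq2|\Sigma|^{m-1}/n$, then
\[
\lim_{n\to\infty}\frac1n\log_2|\overline{\cB}_n|=\max_{\nu\in\Gamma}h(\nu).
\]
\end{theorem}

\begin{IEEEproof}
\emph{Upper bound.} A word is determined by its first $m-1$ letters
together with, for each vertex $v$, the list of letters that follow the
occurrences of $v$. So at most $|\Sigma|^{m-1}M(w)$ words have a given
vector $w$ of $m$-tuple counts, and only polynomially many $w$ occur.
Each such $w$ is balanced to within $1$ at every vertex. Hence, for words
in $\overline{\cB}_n$, every limit point of $w/n$ lies in $\Gamma$. The
upper bound follows from the continuity of $h$.

\emph{Rounding.} Let $\nu\in\Gamma$ maximize $h$. We round $n\nu$ to an
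integer circulation $w$ with $|w(e)-n\nu(e)|<1$ on every edge. Loops may
be rounded individually. By balance, no vertex then meets exactly one
non-integer edge. So the non-integer edges, if there are any, contain an
undirected cycle. Push flow around it until one of its edges becomes an
integer, and repeat. The graph is regular, so $w+1$ is also a
circulation. It satisfies $n\nu(e)<w(e)+1<n\nu(e)+2$, and its total
weight $L$ satisfies $n<L<n+2|\Sigma|^m$.

\emph{Walking.} Fix a root $v_0$. At each other vertex, mark an outgoing
edge that reduces the distance to $v_0$. Give each vertex $v$ a queue: an
arbitrary arrangement of $w(va)$ copies of each letter $a$, followed by a
fixed listing of $\Sigma$ which, for $v\neq v_0$, ends with the marked
label. There are $M(w)$ choices of queues. Walk from $v_0$, always
removing the first letter of the current queue and following that edge,
until the current queue is empty.

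By balance, the walk stops at $v_0$. Since it is closed, a vertex whose
queue is empty has had all copies of its incoming edges used. Any vertex
whose marked edge points to it therefore has an empty queue as well. By
induction on the distance to $v_0$, all queues are empty. The labels thus
spell a word of length $L$ whose cyclic $m$-tuple counts are $w+1$. The
queues can be read back from this word, so we obtain $M(w)$ distinct
words.

\emph{Admissibility.} Consider a prefix of length $n'\in[n,L]$ of such a
word. A pattern $\phi\in\cF$ of length $d$ occurs in it at most
$nP(\phi)+2|\Sigma|^{m-d}$ times. The permitted number is at least
\[
nP(\phi)+2|\Sigma|^{m-1}-(d-1)\left(1+2|\Sigma|^{m-1}/n'\right).
\]
Since $2|\Sigma|^{m-1}-2|\Sigma|^{m-d}\geq2(d-1)$, the prefix lies in
$\overline{\cB}_{n'}$ once $n\geq2|\Sigma|^{m-1}$. Taking $n'=n$ gives
\[
|\overline{\cB}_n|\geq|\Sigma|^{-(L-n)}M(w)=2^{nh(\nu)+o(n)},
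\]
which is the lower bound.
\end{IEEEproof}

Taking $n'=L$ instead gives an encoder. Read a message of
$\lfloor\log_2M(w)\rfloor$ bits as the index of a choice of queues, using
enumerative coding~\cite{Cov73}, and transmit the labels of the walk. The
decoder retraces the walk and recovers the queues. Given $w$, both steps
take polynomial time, and the rate tends to the capacity $h(\nu)$. This
is the graph walk of~\cite{EMS16} with queues of fixed composition in
place of random ones, as in~\cite{TER09}. As a result it never fails.

\section{Conclusion}\label{sec:conc}

Cutting words at their zeros reduces the capacity of the $(0,k,p)$-RLL
SCS to estimates on the single series \eqref{eq:F}. This gives all four
one-dimensional capacity bounds of~\cite{EMS16}, and shows that $\blo$ is
the exact constant in the rate of convergence. The cutting is specific to
one dimension, and we have not reproved the multidimensional extensions
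sketched in~\cite{EMS16}.

\end{document}
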